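\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Nearly Optimal Quantized Johnson--Lindenstrauss Lemma:\\
Balancing the Needles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantized Johnson--Lindenstrauss lemma of Jacques maps any $S$ points of a
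Euclidean space into $(\delta\Z^M,\ell_1)$, with a multiplicative and an
additive distortion of order $\sqrt{(\log S)/M}$. We lower both to the order of
$\sqrt{\log(2+S^2/M)/M}$ when $M<\binom S2$. For larger $M$, the multiplicative
distortion disappears and the additive one is $O(\delta S/M)$. The mapping is
still a linear projection followed by a dithered uniform quantizer. Among
mappings of this form, the resulting bound on $M$ is optimal up to a factor
$S^{o(1)}$, however small the two distortions are. Among arbitrary mappings with
multiplicative distortion $\eps$, it is optimal up to a constant if
$\eps\geq S^{-1/5}$, and up to $S^{o(1)}$ if $\eps\geq S^{-3/5}$. For arbitrary
mappings and smaller $\eps$, a polynomial gap remains. Finally, we show that some
Euclidean sets of $S$ points need $S^{6/5-o(1)}$ dimensions to embed
isometrically in $\ell_1$.
\end{abstract}

\section{Introduction}

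The Johnson--Lindenstrauss (JL) lemma \cite{JL} places any $S$ points of a
Euclidean space in dimension $O(\eps^{-2}\log S)$, while changing their distances
by a factor $1\pm\eps$. If the new coordinates are stored with a finite precision
$\delta>0$, the target becomes the lattice $\delta\Z^M$ and an additive error
cannot be avoided. We keep track of the two errors separately.

\begin{definition}
Let $\cl S\subset\R^N$ be finite. A mapping $\psi:\cl S\to\delta\Z^M$ is an
\emph{$(\eps,\eta)$-embedding} if, for all $u,v\in\cl S$,
\begin{equation}\label{eq:emb}
\big|\tfrac1M\|\psi(u)-\psi(v)\|_1-\|u-v\|\big|\ \leq\ \eps\|u-v\|+\delta\eta .
\end{equation}
It is a \emph{dithered projection} if, for some $\Phi\in\R^{M\times N}$ and
$\xi\in\R^M$,
\begin{equation}\label{eq:dith}
\psi(x)=\cl Q_\delta(\Phi x+\xi),\qquad
\cl Q_\delta(t):=\delta\fl{t/\delta}\quad\text{componentwise.}
\end{equation}
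\end{definition}

A dithered projection counts the hyperplanes that the segment $[u,v]$ crosses.
Jacques related this count to Buffon's needle problem and obtained the following
result, which we state after rescaling $\Phi$ and $\eps$ by constants.

\begin{proposition}[{\cite[Prop.~2]{J15}}]\label{prop:old}
If $0<\eps<1$ and $M\geq C\eps^{-2}\log S$, every set of $S$ points has an
$(\eps,\eps)$-embedding in $\delta\Z^M$. It can be obtained from a Gaussian
$\Phi$ and a uniform $\xi$ in \eqref{eq:dith}.
\end{proposition}

The conclusion of \cite{J15} asks whether the distortions can decay faster than
$\sqrt{(\log S)/M}$. Later works extended quantized embeddings to infinite sets
\cite{J17,OR,DMS} and to fast matrices \cite{JC,KN}. Noise shaping reduces the
additive error when distances are measured by another pseudometric on the
quantized vectors \cite{HS}. For finite sets and the guarantee \eqref{eq:emb}, we
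know of no bound better than Prop.~\ref{prop:old}. Applied with a finer step and
padded with zeros, that proposition gives an $(\eps,\eta)$-embedding for
$M\gtrsim\eps^{-1}\max\{\eps^{-1},\eta^{-1}\}\log S$.

In the other direction, the sketching bound of Alon and Klartag \cite{AK} shows
that $M\gtrsim\eps^{-2}\log(2+\eps^2S)$ is necessary when
$\eta=\eps\geq2/\sqrt S$; see also \cite{YCP,DMS}. For an unquantized Euclidean
target, Larsen and Nelson \cite{LN} conjectured that the optimal dimension is of
order $\min\{N,\,S-1,\,\eps^{-2}\log(2+\eps^2S)\}$. Jain \cite{Jain} recently
proved the upper bound by a partial colouring argument for positive semidefinite
matrices. That argument relies on the squared norm being a quadratic form.

This paper studies the quantized problem for all $S$, $\eps$ and $\eta$. Put
\begin{equation}\label{eq:M0}
\Delta_0:=\min\Big\{S,\ \frac{\log(2+\eps S)}{\eps}\Big\},\qquad
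M_0:=\Delta_0\,\max\Big\{\frac1\eta,\ \min\Big(\frac1\eps,\,S\Big)\Big\}.
\end{equation}
We prove the following.

\begin{proposition}\label{prop:main}
Let $\cl S\subset\R^N$ have $S\geq2$ points, and let $\delta,\eta>0$ and
$0<\eps<1$. If $M\geq CM_0$, some dithered projection is an
$(\eps,\eta)$-embedding of $\cl S$ in $\delta\Z^M$. If $M\geq\binom S2$, some
dithered projection satisfies
\[
\big|\tfrac1M\|\psi(u)-\psi(v)\|_1-\|u-v\|\big|\leq C\,\delta S/M
\qquad\text{for all }u,v\in\cl S .
\]
\end{proposition}

Here $\Phi$ and $\xi$ depend on $\cl S$, whereas they are drawn independently of
$\cl S$ in \cite{J15}. Most of the paper is devoted to the converse.

\begin{proposition}\label{prop:opt}
There are $\eps_0,c>0$ and, for every $\kappa>0$, a constant $c_\kappa>0$ with
the following property. Let $S\geq2$, $0<\eps\leq\eps_0$ and $\eta>0$. Assume
that every Euclidean set of $S$ points has an $(\eps,\eta)$-embedding in
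$\delta\Z^M$.
\begin{itemize}
\item[(i)] If $\eps\geq S^{-1/5}$, then $M\geq cM_0$.
\item[(ii)] If the embeddings can be chosen as dithered projections, then
$M\geq c_\kappa S^{-\kappa}M_0$.
\item[(iii)] With $\Delta_1:=\min\{\eps^{-1},S^{3/5}\}$, we always have
$M\geq c_\kappa S^{-\kappa}\Delta_1\max\{\eta^{-1},\Delta_1\}$. In particular,
the bound in (ii) holds for arbitrary mappings if $\eps\geq S^{-3/5}$.
\end{itemize}
\end{proposition}

The same proof applies to embeddings without quantization.

\begin{corollary}\label{cor:l1}
For $S\geq2$ and $0<\eps\leq\eps_0$, there is a Euclidean set of $S$ points for
which every embedding in $(\R^M,\ell_1)$ with distortion $1+\eps$ has
\[
M\geq c\,\eps^{-2}\log S\quad\text{if }\eps\geq S^{-1/5},\qquad
M\geq c_\kappa S^{6/5-\kappa}\quad\text{if }\eps\leq S^{-3/5}.
\]
In the second bound, the set may depend on $\kappa$.
\end{corollary}

The contributions of the paper are thus the following.
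\medskip

\noindent\textbf{\small (C1)} We improve Prop.~\ref{prop:old} and exhibit the
faster decay asked for in \cite{J15}, once $M$ is large compared to $S$.
\medskip

\noindent\textbf{\small (C2)} We determine the number of measurements needed by
dithered projections, up to $S^{o(1)}$, in the whole range of the parameters.
\medskip

\noindent\textbf{\small (C3)} We prove lower bounds for arbitrary mappings that
remain nearly sharp beyond the threshold $\eps=S^{-1/2}$ of the known counting
arguments.
\medskip

Several ideas are borrowed. The upper bound combines Spencer's method
\cite{Sp,LM}, the digit-by-digit rounding of \cite{LSV}, and Ball's use of
Carath\'eodory's theorem \cite{Ball}. Halving and discrepancy are classical tools
for approximating zonoids \cite{BLM,Mat}. The point set in
Sec.~\ref{sec:count} is a variant of the one in \cite{LN}. The proof in
Sec.~\ref{sec:fourier} belongs to the Fourier method for irregularities of
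distribution \cite{BC}, whose relatives give lower bounds for linear embeddings of
whole subspaces \cite{BLM,LWW}. The principle that cuts which are monotone along
lines are halfspaces comes from \cite{CK,LR}; we need a quantitative version of it
on a small finite set.

Sec.~\ref{sec:disc} discusses the regimes of \eqref{eq:M0}.
Sec.~\ref{sec:bal} develops the balancing tools, and Sec.~\ref{sec:emb} deduces
Prop.~\ref{prop:main} from them. Sec.~\ref{sec:low} proves Prop.~\ref{prop:opt}
and Cor.~\ref{cor:l1}, with one lemma deferred to App.~\ref{app:rig}.

\paragraph*{Conventions:} We write $\|\cdot\|$ for the Euclidean norm,
$[n]=\{1,\dots,n\}$, $\{t\}=t-\fl t$ and $e(t)=e^{2\pi it}$. The vectors $e_i$
form the canonical basis. Throughout, $P=\binom S2$ and
$\Lambda_K=\log(2+P/K)$. The constants $C,c>0$ may change from line to line, and
$A\lesssim B$ means $A\leq CB$. They are absolute, except in
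Sec.~\ref{sec:fourier} and App.~\ref{app:rig}, where they depend on one fixed
integer $j$.

\section{Discussion}\label{sec:disc}

Three regimes can be read from \eqref{eq:M0}.

\paragraph*{(a) Many points} If $S\geq\eps^{-5}$, then $M_0$ is of order
$\eps^{-1}\max\{\eps^{-1},\eta^{-1}\}\log S$, which Prop.~\ref{prop:old} already
achieves. What is new here is that no mapping does better, for any ratio
$\eta/\eps$. In particular, Cor.~\ref{cor:l1} removes, for the target $\ell_1$ and
in this range, the factor $\log(1/\eps)$ lost in the lower bound of \cite{CI} for
general norms.

\paragraph*{(b) Intermediate regime} Let $\eta=\eps$ lie between $S^{-1}$ and
$S^{-1/2}$. A Euclidean target never needs more than $S-1$ dimensions. For the
target $\ell_1$, the dimension keeps growing like $\eps^{-2}$, at least down to
$\eps=S^{-3/5}$, and down to $\eps=S^{-1}$ for dithered projections. The
Larsen--Nelson formula is therefore false for $\ell_1$, even without quantization.
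The factor $\log S$ of Prop.~\ref{prop:old} becomes $\log(2+\eps S)$, so that
$O(S^2)$ measurements suffice at $\eps=1/S$.

\paragraph*{(c) Few points} If $\eta=\eps\leq1/S$, then $O(S/\eps)$ measurements
suffice instead of $O(\eps^{-2}\log S)$. The distortion decays like $S/M$, and the
lower bounds show that the exponent of $M$ is optimal. Carath\'eodory's theorem
followed by a random dither would give $S\sqrt{\log S}/M$; balancing the dither
removes the logarithm.

\section{Balancing projections and dithers}\label{sec:bal}

\subsection{A balancing lemma}

We use the following partial colouring theorem. It is stated in \cite{LM} with
coordinates arbitrarily close to $\pm1$, and this form follows by compactness.

\begin{theorem}[Lovett, Meka {\cite[Thm.~4]{LM}}]\label{thm:LM}
Let $v_1,\dots,v_m\in\R^n$, $x_0\in[-1,1]^n$ and $c_1,\dots,c_m\geq0$ with
$\sum_p\exp(-c_p^2/16)\leq n/16$. There is $x\in[-1,1]^n$, with at least $n/2$
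coordinates in $\{\pm1\}$, such that $|\scp{x-x_0}{v_p}|\leq c_p\|v_p\|$ for all
$p$.
\end{theorem}

It yields Spencer's bound under a fourth moment condition.

\begin{lemma}\label{lem:bal}
Let $(a_{pj})$ be a real matrix with $m$ rows and at most $n$ columns, such that
$\sum_ja_{pj}^4\leq n$ for all $p$. There are signs $\chi_j$ with
$|\sum_j\chi_ja_{pj}|\lesssim\sqrt{n\log(2+m/n)}$ for all $p$.
\end{lemma}

\begin{proof}
Start from $x=0$ and apply Theorem~\ref{thm:LM} repeatedly to the coordinates that
are not yet in $\{\pm1\}$. At step $i\geq0$ there are $n_i\leq2^{-i}n$ of them. By
Cauchy--Schwarz, each row restricted to them has norm at most $(n_in)^{1/4}$. The
thresholds $c_p=4\sqrt{\log(2+16m/n_i)}$ are admissible. The total error is thus at
most
\[
4\sqrt n\sum_i\Big(\frac{n_i}n\Big)^{1/4}
\sqrt{\log\Big(2+\frac{16m}n\Big)+\log\frac n{n_i}}
\ \lesssim\ \sqrt{n\log(2+m/n)}\ \sum_i2^{-i/8}.\qedhere
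\]
\end{proof}

\subsection{Choosing the dither}

\begin{lemma}\label{lem:dither}
For any $K\geq1$ and any $y:\cl S\to\R^K$, there is $\gamma\in[0,1)^K$ such that,
for all $u,v\in\cl S$,
\[
\big|\,\|\fl{y(u)+\gamma}-\fl{y(v)+\gamma}\|_1-\|y(u)-y(v)\|_1\big|
\lesssim\sqrt{K\Lambda_K}.
\]
\end{lemma}

\begin{proof}
For a pair $p=\{u,v\}$, an index $j\in[K]$ and an integer $l\geq0$, let
\[
X^l_{pj}(t)=2^{-l}\big|\fl{2^l(y_j(u)+t)}-\fl{2^l(y_j(v)+t)}\big|.
\]
This is within $2^{-l}$ of $|y_j(u)-y_j(v)|$. Since
$\fl{2s}=\fl s+\fl{s+\frac12}$ and the floor function is monotone,
\[
X^{l+1}_{pj}(t)=\tfrac12\big(X^l_{pj}(t)+X^l_{pj}(t+2^{-l-1})\big).
\]
Hence the two terms $X^l_{pj}(t)$ and $X^l_{pj}(t+2^{-l-1})$ equal
$X^{l+1}_{pj}(t)\pm a_{pj}$, with $|a_{pj}|\leq2^{-l}$.

Start at a level $l_0$ with $2^{l_0}\geq K$ and with $\gamma=0$. There,
$\sum_jX^{l_0}_{pj}(\gamma_j)$ is within $1$ of $\|y(u)-y(v)\|_1$. To pass from
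level $l+1$ to level $l$, either keep $\gamma_j$ or add $2^{-l-1}$ to it. By
Lemma~\ref{lem:bal}, these choices can be made so that each of the $P$ sums changes
by $O(2^{-l}\sqrt{K\Lambda_K})$. Summing over $l$ down to $0$ gives the result.
\end{proof}

\subsection{Choosing the projections}

\begin{lemma}\label{lem:proj}
Let $z_1,\dots,z_P\in\R^N$ be unit vectors and $1\leq K\leq P$. There are
$\theta_1,\dots,\theta_K\in\R^N$ with
$\big|\sum_j|\scp{\theta_j}{z_p}|-1\big|\leq\eps_K$ for all $p$, where $\eps_P=0$
and $\eps_K=C\sqrt{\Lambda_K/K}$ for $K<P$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be independent standard Gaussian vectors and
$a_{pj}=\sqrt{\pi/2}\,|\scp{g_j}{z_p}|$. Then $\E a_{pj}=1$ and $\E a_{pj}^4<8$.

The vector $(1,\dots,1)\in\R^P$ is the mean of $(a_{p1})_p$. It therefore lies in
the convex hull of the cone $\{(|\scp\theta{z_p}|)_p:\theta\in\R^N\}$. By
Carath\'eodory's theorem, it is a sum of $P$ elements of this cone. This settles
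$K=P$.

By Gaussian concentration and a union bound, with probability at least $3/4$,
\begin{equation}\label{eq:gauss}
\max_p\Big|\frac1n\sum_{j\leq n}a_{pj}-1\Big|\lesssim\sqrt{\log(2P)/n}.
\end{equation}
Taking $n=K$ settles the cases where $K\leq\sqrt P$ or $P$ is bounded.

Assume now that $P$ is large and $\sqrt P<K<P$. Take $n=2^JK\in[P^2,2P^2)$. By
Gaussian tails and Chebyshev's inequality, there is a realization for which
\eqref{eq:gauss} holds, $a_{pj}\leq B:=C\sqrt{\log P}$ for all $p$ and $j\leq n$,
and $\sum_{j\leq n}a_{pj}^4\leq8n$ for all $p$.

We build sets $[n]=I_0\supset\dots\supset I_J$ with $|I_i|\leq n_i:=2^{-i}n$, and
follow the averages
\[
A_{p,i}=\frac1{n_i}\sum_{j\in I_i}a_{pj},\qquad
A'_{p,i}=\frac1{n_i}\sum_{j\in I_i}a_{pj}^4 .
\]
Suppose that $A'_{p,i}\leq16$ for all $p$. Since $a_{pj}^4/B^3\leq a_{pj}$,
Lemma~\ref{lem:bal} applies to the $2P$ rows $(a_{pj}/2)_{j\in I_i}$ and
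$(a_{pj}^4/2B^3)_{j\in I_i}$. Let $I_{i+1}$ be the smaller of the two sign classes.
Then
\[
|A_{p,i+1}-A_{p,i}|\lesssim\sqrt{\Lambda_K/n_i},\qquad
|A'_{p,i+1}-A'_{p,i}|\lesssim B^3\sqrt{\Lambda_K/n_i}.
\]
These errors form geometric series. The total change of $A'_{p,i}$ is
$O(P^{-1/4}\log^2P)$, so the assumption $A'_{p,i}\leq16$ persists. In the end
$|A_{p,J}-1|\lesssim\sqrt{\Lambda_K/K}$. We take the vectors
$\sqrt{\pi/2}\,g_j/K$ for $j\in I_J$, completed by zeros.
\end{proof}

\section{The quantized embedding}\label{sec:emb}

The two choices combine into a family of embeddings indexed by the number $K$ of
distinct directions.

\begin{proposition}\label{prop:K}
If $1\leq K\leq\min(M,P)$, some dithered projection is an
$(\eps_K,\,C\sqrt{K\Lambda_K}/M)$-embedding of $\cl S$ in $\delta\Z^M$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:proj} to the normalized differences of the points of $\cl S$.
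Then apply Lemma~\ref{lem:dither} to $y_j(x)=M\scp{\theta_j}x/\delta$. Let
$q=\fl{M/K}$. For $j\in[K]$ and $0\leq i<q$, give $\Phi$ the row $(M/q)\theta_j$,
with the dither $\delta(\gamma_j+i)/q$. The other rows are zero. By Hermite's
identity,
\[
\sum_{i=0}^{q-1}\Big\lfloor\frac{y_j(x)+\gamma_j+i}q\Big\rfloor=\fl{y_j(x)+\gamma_j},
\]
and each term is a nondecreasing function of $y_j(x)$. Therefore
\[
\|\psi(u)-\psi(v)\|_1=\delta\,\|\fl{y(u)+\gamma}-\fl{y(v)+\gamma}\|_1
=M\sum_j|\scp{\theta_j}{u-v}|+O(\delta\sqrt{K\Lambda_K}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:main}]
The second statement is the case $K=P$. It implies the first one when $\eps S$ is
bounded by a constant, since then $M_0\gtrsim\max\{S/\eta,S^2\}$.

Otherwise, let $K=\lceil C_1\eps^{-2}\log(2+\eps S)\rceil$ with $C_1$ large. We
have $K\leq P$ and $\Delta_0=\eps^{-1}\log(2+\eps S)$, once $\eps S$ exceeds a
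constant depending on $C_1$. Moreover $\Lambda_K\leq2\log(2+\eps S)$. Hence
$\eps_K\leq\eps$, $K\lesssim M_0$ and $\sqrt{K\Lambda_K}\lesssim\Delta_0\leq\eta M_0$,
and Prop.~\ref{prop:K} applies.
\end{proof}

\section{Lower bounds}\label{sec:low}

\subsection{Reduction to cuts}

We first bound the additive error of integer mappings $f:\cl S\to\Z^n$, with no
restriction on $n$, such that
\begin{equation}\label{eq:int}
\big|\,\|f(u)-f(v)\|_1-\|u-v\|\,\big|\leq\eps\|u-v\|+\Delta
\qquad(u,v\in\cl S).
\end{equation}

\begin{proposition}\label{prop:hard}
Let $S\geq2$, $0<\eps\leq2\eps_0$ and $0<\kappa<1$. For each of the following
statements, there is a Euclidean set of at most $S$ points on which it holds.
\begin{itemize}
\item[(i)] If $S\geq\eps^{-5}$, then \eqref{eq:int} implies
$\Delta\geq c\,\eps^{-1}\log S$.
\item[(ii)] If $f(x)=\fl{\Phi x+\xi}$, then \eqref{eq:int} implies
$\Delta\geq c_\kappa\min\{\eps^{-1},S\}^{1-\kappa}$.
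\item[(iii)] For any $f$, \eqref{eq:int} implies
$\Delta\geq c_\kappa\min\{\eps^{-1},S^{3/5}\}^{1-\kappa}$.
\end{itemize}
\end{proposition}

A \emph{cut} of a finite set $X$ is a function $\sigma:X\to\{0,1\}$. It is a
\emph{halfspace} if it is the indicator of $\{y\geq0\}$ for an affine, possibly
constant, function $y$. Replacing $\sigma$ by $1-\sigma$ preserves this property.
A finite family $\Sigma$ of cuts, with repetitions allowed, defines
$\rho_\Sigma(x,x')=\sum_{\sigma\in\Sigma}|\sigma(x)-\sigma(x')|$. We call $\Sigma$
\emph{$(D,E)$-accurate} on $X$ if
\[
\big|\rho_\Sigma(x,x')-D\|x-x'\|\big|\leq E\qquad(x,x'\in X).
\]
If $f$ satisfies \eqref{eq:int} on the dilated set $\cl S=DX$, its nonconstant level
sets $\{f_i>t\}$, $t\in\Z$, form a family that is $(D,\eps D\diam X+\Delta)$-accurate
on $X$. In case (ii), they are halfspaces. We will also use the identity
\begin{equation}\label{eq:defect}
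\#\{\sigma:\sigma(x)=\sigma(x'')\neq\sigma(x')\}
=\tfrac12\big(\rho_\Sigma(x,x')+\rho_\Sigma(x',x'')-\rho_\Sigma(x,x'')\big).
\end{equation}

\subsection{A counting bound}\label{sec:count}

The number of cuts is not bounded, so we cannot count codewords directly. We show
instead that the cuts containing few points carry little information.

\begin{proof}[Proof of Prop.~\ref{prop:hard}(i)]
Set
\[
p_0=2^{-24},\quad k=\fl{(80\eps)^{-2}},\quad n=\fl{S^{1/10}},\quad
D=\tfrac18p_0k\log_2n,\quad E=\frac D{20\sqrt k}.
\]
If $\eps_0$ is small, then $S$ is large, $1/p_0\leq k\leq S^{2/5}$ and $n\geq2^8$.
Index the basis of $\R^{kn}$ as $e_{a,i}$, with $a\in[k]$ and $i\in[n]$. For
$I=(i_1,\dots,i_k)\in[n]^k$, let $y_I=k^{-1/2}\sum_ae_{a,i_a}$. The set $X$
consists of $0$, the $kn$ basis vectors, and $y_I$ for $\fl{S/2}$ independent
uniform choices of $I$. We show that, for some outcome, no family is
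$(D,E)$-accurate on $X$. Since $\eps D\diam X\leq E/2$, this gives
$\Delta\geq E/2\gtrsim\eps^{-1}\log S$.

Given an accurate family, complement its cuts so that they vanish at $0$. Encode
each point by the set of cuts equal to $1$ at that point. Every code has at most
$2D$ elements. After relabelling, the codes $B_{a,i}$ of the basis vectors are
subsets of $[n_0]$, with $n_0=\fl{2Dkn}$. There are at most
$(n_0+1)^{n_0}<2^{\fl{S/2}}$ such systems $(B_{a,i})$. Fix one of them, and call $I$
\emph{realizable} if some set $A$ with $|A|\leq2D$ satisfies
\[
\big|\,|A\triangle B_{a,i}|-D\|y_I-e_{a,i}\|\,\big|\leq E\qquad\text{for all }a,i.
\]
By a union bound over the systems, it suffices to show that at most half of all $I$
are realizable.

For a label $\omega$, let $p_\omega$ be the fraction of the sets $B_{a,i}$ that
contain it. Then $\sum_\omega p_\omega\leq2D$. Call $\omega$ \emph{dense} if
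$p_\omega>p_0$. There are at most $2D/p_0$ dense labels, and hence at most
$n^{k/4}$ sets of dense labels. For a uniform $I$, the variable
$Y_I(\omega)=\#\{a:\omega\in B_{a,i_a}\}-kp_\omega$ is a sum of independent centred
Bernoulli variables. Thus $\E Y_I(\omega)^4\leq kp_\omega+3k^2p_\omega^2$. By
Markov's inequality, at least $3/4$ of all $I$ are \emph{typical}, meaning that
\[
\sum_{\omega\text{ not dense}}Y_I(\omega)^4\leq32Dk^2p_0 .
\]

Suppose that typical $I$ and $I'$ differ in at least $k/2$ positions, and are
realized by sets $A$ and $A'$ with the same dense labels. Consider
\begin{align*}
\Xi&=\sum_a\Big(|A'\triangle B_{a,i_a}|-|A\triangle B_{a,i_a}|
+|A\triangle B_{a,i'_a}|-|A'\triangle B_{a,i'_a}|\Big)\\
&=2\sum_\omega(1_A-1_{A'})(\omega)\,(Y_I-Y_{I'})(\omega).
\end{align*}
We have $\|y_{I'}-e_{a,i_a}\|-\|y_I-e_{a,i_a}\|\geq1/\sqrt{2k}$ when $i_a\neq i'_a$,
and symmetrically. The first expression thus gives
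$\Xi\geq D\sqrt{k/2}-4kE>\frac12D\sqrt k$. The second sum involves at most $4D$
labels, none of them dense. H\"older's inequality gives
\[
\Xi\leq4(4D)^{3/4}(32Dk^2p_0)^{1/4}<\tfrac{27}{64}D\sqrt k,
\]
a contradiction.

The typical $I$ realized with a given set of dense labels therefore all agree with
one of them in more than $k/2$ positions. They form a fraction at most
$2^kn^{-k/2}$ of $[n]^k$. Altogether, the realizable fraction is at most
$\frac14+(2n^{-1/4})^k\leq\frac12$.
\end{proof}

\subsection{A Fourier bound}\label{sec:fourier}

We now use two grids whose differences form a much larger grid. On that grid, a
function $|\scp\theta\cdot|$ has Fourier coefficients of constant sign away from the
origin, so the contributions of different directions cannot cancel. Averaging along
one extra coordinate turns halfspaces into such functions.

Fix an integer $j\geq14$ and let $k=5j+20$. Let $m$ be a power of two, large in
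terms of $j$, and put $R=m^4$ and $L=m^2$. Let
$Z=\{z\in\Z^k:\|z\|_\infty\leq2m\}$, $\iota_1z=(z,0)$ and $\iota_2z=(0,z)$. Define
\[
V=\iota_1Z\cup\iota_2Z\subset\R^{2k},\qquad
\cl R=L^{-1}\Z\cap[-R,R],\qquad T=V\times\cl R\subset\R^{2k+1}.
\]
We treat two settings at once, with $E=D^{1/2}m^{-4}$ in both:
\[
\text{(H) the cuts are halfspaces and }D=m^{2k-6};\qquad
\text{(G) the cuts are arbitrary and }D=m^{6j}.
\]

\begin{proposition}\label{prop:fourier}
There is a set $X\supset T$, with $|X|\lesssim m^{k+6}$ and $\diam X\lesssim m^4$, on
which no family of cuts is $(D,E)$-accurate, in either setting.
\end{proposition}

The set $X$ is provided by the next lemma, which is proved in App.~\ref{app:rig}.

\begin{lemma}\label{lem:rig}
There is $X\supset T$, with $|X|\lesssim m^{k+6}$ and $\diam X\lesssim m^4$, such
that the following holds in setting (G). If $\Sigma$ is $(D,E)$-accurate on $X$,
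there are halfspaces $(h_\sigma)_{\sigma\in\Sigma}$ such that, for each $x\in T$, at
most $\Omega\lesssim m^{5j+5}$ cuts have $\sigma(x)\neq h_\sigma(x)$.
\end{lemma}

Assume for a contradiction that $\Sigma$ is $(D,E)$-accurate on $X$. In setting (H),
put $h_\sigma=\sigma$ and $\Omega=0$. Let $\cl H=(h_\sigma)$ and $g=Dm^{6-k}$. In both
settings,
\begin{equation}\label{eq:par}
g\geq1,\qquad g\Omega\lesssim Dm^{-8},\qquad E+\Omega\lesssim Dm^{-2},\qquad
Dm^4\leq m^{2k-2}.
\end{equation}
In particular, $\cl H$ is $(D,O(Dm^{-2}))$-accurate on $T$. For $p,q\in\{1,2\}$,
define on $Z\times Z$
\[
F^\Sigma_{pq}(z,z')=\frac1{|\cl R|}\sum_{s\in\cl R}
\rho_\Sigma\big((\iota_pz,s),(\iota_qz',s)\big),\qquad
F^0_{pq}(z,z')=D\|\iota_pz-\iota_qz'\|,
\]
and define $F^{\cl H}_{pq}$ like $F^\Sigma_{pq}$.

\subsubsection*{From halfspaces to linear functions}

For a function $F$ on $Z\times Z$, let $\|F\|_W$ be the infimum of $\sum_i|c_i|$ over
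all representations $F=\sum_ic_i\,e(\scp{\zeta_i}\cdot)$ with $\zeta_i\in\R^{2k}$.
This norm is submultiplicative and dominates $\|F\|_\infty$.

\begin{lemma}\label{lem:W}
For every affine function $y$ on $Z\times Z$, both $\{y\}$ and $1_{y\geq0}$ have
$\|\cdot\|_W$-norm $O(\log m)$.
\end{lemma}

\begin{proof}
An affine function bounded by $1$ has norm $O(1)$. Indeed, it is unchanged by
composition with the $4$-periodic triangle wave, whose Fourier series converges
absolutely.

Maximize $\mu$ over the affine functions $y'$ such that
$\fl y+\mu\leq y'\leq\fl y+1-\mu$ on $Z\times Z$. The optimum is positive, as one
sees by adding a small constant to $y$, and it is attained at a vertex. This linear
program has $2k+2$ variables, integer coefficients bounded by $2m$, and integer
right-hand sides. Cramer's rule gives $\mu\geq m^{-C}$.

Let $\phi$ be the continuous $1$-periodic function that equals $t$ on $[\mu,1-\mu]$
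and is affine on $[-\mu,\mu]$. Its $n$-th Fourier coefficient is
$O(\min\{|n|^{-1},\mu^{-1}n^{-2}\})$, so $\|\phi(y')\|_W\lesssim\log m$. Now
$\{y\}=\phi(y')+(y-y')$ with $|y-y'|\leq1$, which proves the first claim. For the
second, rescale so that $|y|<1$ and write $1_{y\geq0}=1+y-\{y\}$.
\end{proof}

\begin{lemma}\label{lem:lin}
Only $O(Dm^4)$ halfspaces of $\cl H$ are nonconstant on $T$. Moreover, there is a
family $\Theta$ of $O(Dm^4)$ vectors $\theta=(\theta_1,\theta_2)\in\R^{2k}$ such that,
for all $p,q$,
\[
F^{\cl H}_{pq}(z,z')=\sum_{\theta\in\Theta}|\scp{\theta_p}z-\scp{\theta_q}{z'}|
+W_{pq}(z,z'),\qquad \|W_{pq}\|_W\lesssim Dm^{-2}\log^3m .
\]
\end{lemma}

\begin{proof}
A halfspace that is nonconstant on $T$ separates two of the $O(1)$ extreme points of
$T$. Accuracy then gives the first claim.

After complementing it if needed, each $h\in\cl H$ is nondecreasing in $s$. Call $h$
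\emph{regular} if $h(x,-R)=0$ and $h(x,R)=1$ for all $x\in V$. In this case, the
number of $s\in\cl R$ with $h(x,s)=1$ is $\fl{y(x)}$ for an affine function $y$, and
\[
\sum_{s\in\cl R}|h(x,s)-h(x',s)|
=|y(x)-y(x')|+\sign\big(y(x)-y(x')\big)\big(\{y(x')\}-\{y(x)\}\big).
\]
We put in $\Theta$ the gradient of $y/|\cl R|$. By Lemma~\ref{lem:W}, the last term
has norm $O(\log^2m)$. Its total contribution to $\|W_{pq}\|_W$ is therefore
$O(Dm^4\log^2m/|\cl R|)=O(Dm^{-2}\log^2m)$.

The irregular halfspaces go entirely into $W_{pq}$. For a fixed $s$, the function
$|h(\iota_pz,s)-h(\iota_qz',s)|$ has norm $O(\log^2m)$, and it vanishes if $h$ is
constant on $V\times\{s\}$. Let $h$ be irregular and nonconstant on $V\times\{s\}$.
Irregularity is witnessed by an extreme point of $V$, and both values of
$h(\cdot,s)$ occur at extreme points. So there are extreme points $x,x'$ of $V$ with
$h(x,-R)=h(x,R)\neq h(x',s)$. Since $\|x-x'\|\lesssim m$, \eqref{eq:defect} bounds the
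number of such $h$ by
\[
O\Big(D\min\Big\{m,\frac{m^2}{R-|s|}\Big\}+Dm^{-2}\Big).
\]
The average of this quantity over $s\in\cl R$ is $O(Dm^{-2}\log m)$.
\end{proof}

\subsubsection*{The transform}

Let $w$ be the law of $U_1-U_2+U_3-U_4$, where the $U_i$ are independent and uniform
on $\{0,\dots,m-1\}^k$. It is supported on $Z$, and its Fourier transform is
\[
\wh w(\zeta)=\prod_{a=1}^k\Big(\frac{\sin\pi m\zeta_a}{m\sin\pi\zeta_a}\Big)^4\geq0 .
\]
Let $\Gamma=m^{-1}\Z^k/\Z^k$. Then
\begin{equation}\label{eq:w}
\wh w=0\text{ on }\Gamma\setminus\{0\},\qquad
\sum_{\nu\in\Gamma}\wh w(\nu-\zeta)\leq1,\qquad
\int_{[0,1]^k}\wh w=w(0)\leq m^{-k}.
\end{equation}
The middle sum would equal $1$ with squares in place of fourth powers. For
$\nu,\nu'\in\Gamma$ and functions $f$ on $Z$ and $F$ on $Z\times Z$, put
\[
\wh f(\nu)=\sum_zw(z)f(z)e(-\scp\nu z),\qquad
\wh F(\nu,\nu')=\sum_{z,z'}w(z)w(z')F(z,z')e(\scp{\nu'}{z'}-\scp\nu z).
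\]
Each residue class modulo $m$ has $w$-mass $m^{-k}$. Parseval's identity on
$(\Z/m\Z)^k$, Cauchy--Schwarz and \eqref{eq:w} thus give
\begin{equation}\label{eq:bessel}
\sum_\nu|\wh f(\nu)|^2\leq\|f\|_w^2:=\sum_zw(z)|f(z)|^2,\qquad
\sum_{\nu,\nu'}|\wh F|^2\leq\|F\|_\infty^2,\qquad
\sum_{\nu,\nu'}|\wh F|\leq\|F\|_W .
\end{equation}
Recall that $|y|=\frac1{2\pi^2}\int_\R(1-\cos2\pi ty)\,t^{-2}dt$. Hence, at
$(\nu,\nu')\neq(0,0)$, the transform of $|\scp{\theta_p}z-\scp{\theta_q}{z'}|$ equals
$-\Pi^{pq}_\theta(\nu,\nu')$, where
\[
\Pi^{pq}_\theta(\nu,\nu')=\frac1{2\pi^2}\int_\R
\wh w(\nu-t\theta_p)\,\wh w(\nu'-t\theta_q)\,\frac{dt}{t^2}\ \geq\ 0 .
\]

Let $c_0=1/(40k)$. Let $H$ be the set of $\nu\in\Gamma$ having a coordinate at
distance at least $c_0$ from $\Z$. The next lemma says that the $\Pi_\theta$ cannot
put much mass on a small and well spread set of high frequencies.

\begin{lemma}\label{lem:test}
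Let $n=2k$ if $p\neq q$, and $n=k$ if $p=q$. Let $\cl X\subset H\times H$ satisfy
$|\cl X|\lesssim\min\{Dm^4,m^{n-2}\}$ and have at most $g$ elements in each row and
each column. Then
\[
\sum_{\theta\in\Theta}\ \sum_{(\nu,\nu')\in\cl X}\Pi^{pq}_\theta(\nu,\nu')
\lesssim Dm^{-2}\log^3m .
\]
\end{lemma}

\begin{proof}
We omit the indices $pq$. By Lemma~\ref{lem:lin} and \eqref{eq:bessel}, the left-hand
side is at most
\[
\|W\|_W+\sum_{\cl X}|\wh F^\Sigma-\wh F^0|+\sum_{\cl X}|\wh F^0|
+\sum_{\cl X}|\wh F^{\cl H}-\wh F^\Sigma| .
\]
The first term is small enough by Lemma~\ref{lem:lin}. The second is at most
$E|\cl X|^{1/2}\lesssim Dm^{-2}$.

For the third term, write
$F^0=D\sqrt{\pi/2}\ \E|\scp{G_p}z-\scp{G_q}{z'}|$, with $G_1,G_2$ independent standard
Gaussian vectors. Taking the expectation of $\Pi_G$ and changing variables gives, on
$H\times H$,
\[
|\wh F^0(\nu,\nu')|=CD\int_{\R^n}\wh w(\nu-\zeta_p)\,\wh w(\nu'-\zeta_q)\,
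\|\zeta\|^{-n-1}d\zeta .
\]
Here $\zeta=(\zeta_1,\zeta_2)$ if $p\neq q$, and $\zeta=\zeta_p$ if $p=q$. The
restriction of $\|\zeta\|^{-n-1}$ to $\|\zeta\|>c_0/2$ has a bounded periodization. By
\eqref{eq:w}, this region contributes $O(Dm^{-n})$ for each element of $\cl X$, and
$O(Dm^{-2})$ in total. For $\|\zeta\|\leq c_0/2$, we use the formula for $\wh w$ in a
coordinate where $\nu$ is far from $\Z$, and \eqref{eq:w} in the other coordinates:
\[
\sum_{\nu\in H}\sum_{\nu'\in\Gamma}\wh w(\nu-\zeta_p)\,\wh w(\nu'-\zeta_q)
\lesssim m^{-3}\min\{1,m\|\zeta\|\}^4 .
\]
This region contributes
$O\big(Dm^{-3}\int_0^\infty\min\{1,mr\}^4r^{-2}dr\big)=O(Dm^{-2})$.

For the fourth term, fix $s$ and $\sigma$. Write $h(z)=h_\sigma(\iota_pz,s)$ and
$f(z)=\sigma(\iota_pz,s)-h(z)$, and define $h',f'$ in the same way with $q$. For bits
$a,b$ we have $|a-b|=a+b-2ab$, and functions of a single variable have zero transform
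on $H\times H$. So the contribution of $(s,\sigma)$ is at most
\[
2\sum_{(\nu,\nu')\in\cl X}\Big(|\wh f(\nu)\wh{h'}(\nu')|+|\wh h(\nu)\wh{f'}(\nu')|
+|\wh f(\nu)\wh{f'}(\nu')|\Big).
\]
Lemma~\ref{lem:W} gives $\sum_\nu|\wh h(\nu)|\lesssim\log m$, and likewise for $h'$.
By the condition on rows and columns, Cauchy--Schwarz and \eqref{eq:bessel}, the
contribution is
\[
O\big(\sqrt g\,(\|f\|_w+\|f'\|_w)\log m\big)+2g\|f\|_w\|f'\|_w .
\]
The first of these two terms is present only for the $O(Dm^4)$ cuts with $h_\sigma$
nonconstant on $T$. Also, $\sum_\sigma\|f\|_w^2\leq\Omega$ and
$\sum_\sigma\|f'\|_w^2\leq\Omega$. Summing over $\sigma$ and averaging over $s$, we get
$O(\sqrt{g\Omega Dm^4}\,\log m+g\Omega)$. This is $O(Dm^{-2}\log m)$ by
\eqref{eq:par}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:fourier}]
Write $\lambda_\theta=\|\theta\|_\infty$. By Lemma~\ref{lem:lin} and the accuracy of
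$\cl H$,
\[
\sum_{\theta\in\Theta}|\scp{\theta_1}z-\scp{\theta_2}{z'}|=D\|(z,z')\|+o(D)
\qquad(z,z'\in Z).
\]
Taking for $(z,z')$ the basis vectors gives $\sum_\theta\lambda_\theta\leq(2k+o(1))D$.
Taking also $(e_1,\pm e_1)$, and using
$\min(|a|,|b|)=|a|+|b|-\frac12(|a+b|+|a-b|)$, gives
\[
\sum_\theta\min(\|\theta_1\|_\infty,\|\theta_2\|_\infty)\geq(2-\sqrt2-o(1))D .
\]
Call $\theta\neq0$ \emph{balanced} if this minimum is at least $\lambda_\theta/(8k)$.
The other vectors contribute at most $(\frac14+o(1))D$ to the last sum. Hence
\begin{equation}\label{eq:mass}
\sum_{\theta\text{ balanced}}\lambda_\theta\geq D/4 .
\end{equation}

For a balanced $\theta$, let $\nu^p_\theta\in\Gamma$ be a nearest point to
$\theta_p/(4\lambda_\theta)$. Then $\nu^1_\theta,\nu^2_\theta\in H$. If
$|t-1/(4\lambda_\theta)|\leq1/(4m\lambda_\theta)$, then $t\theta_p$ is within $3/(4m)$
of $\nu^p_\theta$ in each coordinate, so $\wh w(\nu^p_\theta-t\theta_p)\gtrsim1$.
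Integrating over these $t$ gives
\begin{equation}\label{eq:spike}
\Pi^{pq}_\theta(\nu^p_\theta,\nu^q_\theta)\gtrsim\lambda_\theta/m
\qquad(p,q\in\{1,2\}).
\end{equation}

Let $Y_p$ be the set of $\nu$ that equal $\nu^p_\theta$ for more than $g$ balanced
vectors $\theta$. Then $|Y_p|\lesssim Dm^4/g=m^{k-2}$. Apply Lemma~\ref{lem:test} with
$q=p$ to $\{(\nu,\nu):\nu\in Y_p\}$. By \eqref{eq:spike} and the positivity of $\Pi$,
the balanced $\theta$ with $\nu^p_\theta\in Y_p$ satisfy
$\sum\lambda_\theta\lesssim Dm^{-1}\log^3m$.

For the remaining balanced $\theta$, the set of pairs $(\nu^1_\theta,\nu^2_\theta)$ has
$O(Dm^4)$ elements, at most $g$ of them in each row and each column. By \eqref{eq:par},
Lemma~\ref{lem:test} applies to it with $(p,q)=(1,2)$. It gives the same bound on
$\sum\lambda_\theta$. The sum in \eqref{eq:mass} is therefore $o(D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:hard}(ii) and (iii)]
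Take $\cl S=DX$. If $S\geq Cm^{k+6}$ and $\eps^{-1}\geq CD^{1/2}m^8$, then
$|\cl S|\leq S$ and $\eps D\diam X\leq E/2$. Prop.~\ref{prop:fourier} then forces
$\Delta\geq E/2$. In the two settings, this reads
\begin{align*}
\text{(H)}\qquad&\min\{\eps^{-1},S\}\geq Cm^{k+6}
&&\Longrightarrow\quad\Delta\geq\tfrac12m^{k-7},\\
\text{(G)}\qquad&\min\{\eps^{-1},S^{3/5}\}\geq Cm^{3j+16}
&&\Longrightarrow\quad\Delta\geq\tfrac12m^{3j-4}.
\end{align*}
Choose $j$ so that the ratios of the exponents exceed $1-\kappa$, and take for $m$ the
largest admissible power of two. If the minimum is too small for such an $m$ to exist,
it is bounded in terms of $\kappa$. In that case, two points at distance $1/4$ give
$\Delta\geq1/8$, which suffices.
\end{proof}

\subsection{Back to the dimension}

\begin{proof}[Proof of Prop.~\ref{prop:opt} and Cor.~\ref{cor:l1}]
Let $\cl S$ be the set given by the relevant part of Prop.~\ref{prop:hard} with $2\eps$
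in place of $\eps$, completed to $S$ points. Let $\Delta_*$ be the corresponding lower
bound on $\Delta$.

First, take an $(\eps,\eta)$-embedding $\psi$ of $(\delta/M)\cl S$. Then
$f(x)=\psi(\delta x/M)/\delta$ satisfies \eqref{eq:int} with $\Delta=\eta M$. Hence
$\eta M\geq\Delta_*$.

Second, take an $(\eps,\eta)$-embedding $\psi$ of $t\cl S$, with $t$ very large. Then
$y(x)=\psi(tx)/(tM)$ maps $\cl S$ into $(\R^M,\ell_1)$ with relative error at most
$2\eps$ and no additive error. If $\psi$ is a dithered projection, the linear mapping
$y=\Phi/M$ has the same property, since the two choices give distances that differ by
at most $\delta/t$. By Lemma~\ref{lem:dither}, some $f=\fl{y+\gamma}$ satisfies
\eqref{eq:int} with $2\eps$ and with $\Delta\lesssim\sqrt{M\Lambda_M}$. Hence
$M\log S\gtrsim\Delta_*^2$.

Together, these give
\[
M\gtrsim\Delta_*\max\{\eta^{-1},\ \Delta_*/\log S\}.
\]
Since $\Delta_0\lesssim\min\{\eps^{-1},S\}\log S$, the three parts of
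Prop.~\ref{prop:opt} follow after renaming $\kappa$. For Cor.~\ref{cor:l1}, apply the
second step directly to the given embedding $y$, suitably normalized.
\end{proof}

\section{Conclusion}

We have shown that $M_0$ measurements, as defined in \eqref{eq:M0}, suffice up to a
constant for a quantized JL embedding. For dithered projections, this count is optimal
up to $S^{o(1)}$ throughout. With equal distortions, the best decay is of order
$M^{-1/2}$ until $M$ reaches about $S^2$, and of order $S/M$ afterwards, up to that
factor.

Two questions remain open. First, we have not proved that $M_0$ is nearly optimal for
arbitrary mappings when $\eps<S^{-3/5}$. As $\eps\to0$, the smallest additive error
$\Delta$ that can always be achieved in \eqref{eq:int} lies between $S^{3/5-o(1)}$ and
$O(S)$. We expect the exponent to be $1$; the loss in our proof comes from the
exceptional cuts of Lemma~\ref{lem:rig}. Second, our Fourier bound does not detect
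logarithmic factors. It does not decide whether $\log(2+\eps S)$ can be replaced by
$\log(2+\eps^2S)$.

\appendix
\section{Proof of Lemma~\ref{lem:rig}}\label{app:rig}

A \emph{triple} is a sequence $(x,x',x'')$ of points of $X$ with $x'$ on the segment
$[x,x'']$. A cut \emph{violates} it if $\sigma(x)=\sigma(x'')\neq\sigma(x')$. By
\eqref{eq:defect}, each triple is violated by at most $3E/2$ cuts of an accurate
family. We attach few triples to each $x\in T$, in such a way that they determine
$\sigma(x)$ unless $x$ is close to a hyperplane depending only on $\sigma$.

\paragraph*{1. The set} Put $d=2k+1$, $b=2d+1$, $r=4m^6$ and $\ell=m^j$. We divide all
coordinates by $4R$, so the scale becomes $D'=4RD$. Let
$G_n=2^{-n}\Z^d\cap[-1,1]^d$. Each point of $G_{n+1}\setminus G_n$ is the midpoint of
two points of $G_n$. We fix such a pair and call them its parents. A point of
$G_{\log_2r}$ has at most $2r$ ancestors, itself included.

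Write each $x\in T$ as $x=(u+v)/2$. Here $u/2$ keeps the last coordinate of $x$ and the
first $\lceil k/2\rceil$ coordinates of each block $\R^k$, and $v/2$ keeps the others.
The points $u$ and $v$ so obtained lie in $G_{\log_2r}$, and there are
$O(m^{\lceil k/2\rceil+6})$ of them. Let $U$ consist of $G_0$ and all their ancestors.
The set $X$ is made of three parts.
\begin{itemize}
\item The \emph{core}. Start from $P_0=\{q,\ q\pm be_i:q\in G_0,\ i\in[d]\}$. Whenever
two disjoint subsets of $P_0$ have intersecting convex hulls, choose a common point.
From each of the two subsets, this point is reached by a finite chain
$x_1,x_2,\dots$, where $x_1$ is in the subset and $x_{n+1}$ lies on a segment joining
$x_n$ to a point of the subset. Add both chains. The core has $O(1)$ points.
\item The \emph{rulers} $\{p+se_i:s\in(2\ell)^{-1}\Z,\ |s|\leq b+1\}$, for $p\in U$ and
$i\in[d]$.
\item The points $x$ and $x\pm2\tau e_i$, for $x\in T$ and $i\in[d]$. The number
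$\tau\in\ell^{-1}\Z$ is of order $(\log r)/\ell$ and is fixed in Step 3.
\end{itemize}
Then $|X|\lesssim m^{k+6}+r\ell\,m^{\lceil k/2\rceil+6}\lesssim m^{k+6}$, and $X$ has
diameter $O(m^4)$ in the original coordinates.

\paragraph*{2. The triples} Fix $x=(u+v)/2\in T$. Let $U_x$ consist of $G_0$ and the
ancestors of $u$ and $v$. We attach to $x$ the following triples, for all $i\in[d]$:
\begin{itemize}
\item[(T1)] all triples of the core;
\item[(T2)] on each ruler based in $U_x$, its first point followed by two consecutive
points;
\item[(T3)] $(p'+s'e_i,\ p+\frac{s'+s''}2e_i,\ p''+s''e_i)$ for
$s',s''\in\ell^{-1}\Z\cap[-b,b]$, whenever $p\in U_x$ has parents $p',p''$, or
$p,p',p''\in G_0$ and $p=(p'+p'')/2$;
\item[(T4)] $(u+se_i,\ x+ae_i,\ v+(2a-s)e_i)$ for $a\in\{0,\pm2\tau\}$ and
$s\in(2\ell)^{-1}\Z\cap[-b,b]$.
\end{itemize}
Note that $4\tau\leq1$ for large $m$, so all these points belong to $X$. There are
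$O(r\ell^2)$ triples, so all but $O(r\ell^2E)$ cuts violate none of them. Let $\sigma$
be such a cut.

\paragraph*{3. The halfspace} If $\sigma$ is constant on $G_0$, let $h_\sigma$ be that
constant. Then (T3) with $s'=s''=0$ and (T4) with $s=a=0$ give $\sigma(x)=h_\sigma(x)$.

Suppose that $\sigma$ is not constant on $G_0$. By (T1), its two classes in $P_0$ have
disjoint convex hulls. They are therefore strictly separated by an affine function,
which vanishes somewhere in $[-1,1]^d$. Let $\theta$ be its gradient, and choose $i$
with $|\theta_i|$ maximal. On $G_0$, this function is at most $2d|\theta_i|<b|\theta_i|$
in absolute value. After complementing $\sigma$ if needed, we thus have
$\sigma(q-be_i)=0$ and $\sigma(q+be_i)=1$ for all $q\in G_0$. By (T3), the same holds
for all $p\in U_x$. By (T2), $\sigma$ changes value at most once on each ruler. So for
$p\in U_x$ there is $t(p)\in(2\ell)^{-1}\Z\cap(-b,b]$ such that, on the ruler at $p$,
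\[
\sigma(p+se_i)=1\quad\Longleftrightarrow\quad s\geq t(p).
\]
Apply (T3) with the least $s',s''\in\ell^{-1}\Z$ that are at least $t(p'),t(p'')$, and
then with the greatest ones that are below them. This gives
\begin{equation}\label{eq:mid}
\big|t(p)-\tfrac12(t(p')+t(p''))\big|\leq1/\ell .
\end{equation}
Moreover, $t(q+e_i)=t(q)-1$ when $q$ and $q+e_i$ are in $G_0$, because their rulers
overlap where $\sigma$ changes value.

A function on $G_0$ that satisfies all midpoint relations exactly is affine. Indeed,
the relations along the axes make it multi-affine, and those along the diagonals remove
the mixed terms. Thus $t|_{G_0}$ solves, up to $1/\ell$, a fixed linear system whose
exact solutions are the affine functions $\alpha$ with $\alpha(\cdot+e_i)=\alpha-1$.
One such $\alpha$ therefore satisfies $|t-\alpha|\leq C/\ell$ on $G_0$. By
\eqref{eq:mid} and induction on the level,
\[
|t(p)-\alpha(p)|\leq(C+\log_2r)/\ell\leq\tau-1/\ell\qquad(p\in U_x),
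\]
where the last inequality fixes $\tau$. We let $h_\sigma$ be the indicator of
$\{\alpha\leq0\}$, complemented if $\sigma$ was. The choices of $i$ and $\alpha$ involve
only the core and the rulers based in $G_0$, so $h_\sigma$ does not depend on $x$. For a
cut violating one of the listed triples that involve only these points, we set
$h_\sigma=0$.

\paragraph*{4. The value at $x$} Let $a\in\{0,\pm2\tau\}$. If $\alpha(x)\leq a-\tau$,
then $t(u)+t(v)\leq2a$, and (T4) with $s=t(u)$ gives $\sigma(x+ae_i)=1$. If
$\alpha(x)\geq a+\tau$, then $t(u)+t(v)\geq2a+2/\ell$, and (T4) with
$s=t(u)-1/(2\ell)$ gives $\sigma(x+ae_i)=0$.

Taking $a=0$ shows that $\sigma(x)=h_\sigma(x)$ if $|\alpha(x)|\geq\tau$. Otherwise,
taking $a=\pm2\tau$ shows that $\sigma$ separates $x-2\tau e_i$ from $x+2\tau e_i$. By
accuracy, at most $d(4\tau D'+E)$ cuts separate one of these $d$ pairs. Since $D=m^{6j}$
and $E=m^{3j-4}$, we conclude that
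\[
\Omega\lesssim r\ell^2E+\tau D'\lesssim m^{5j+2}+m^{5j+4}\log m\lesssim m^{5j+5}.
\]
This proves Lemma~\ref{lem:rig}.\qed

\end{document}
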